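\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Free}{\mathbb{F}_2}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\cls}[1]{\mathcal{#1}}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Pii}{\boldsymbol{\Pi}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}

\title{Definable Criteria for Borel Structurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A sentence of the infinitary logic $\Lw$ determines a class of countable Borel equivalence relations, namely those whose classes can be made into models of it in a Borel way. Chen and Kechris showed that these relations are all smooth exactly when the sentence defines a finite nonempty set. They asked whether every elementary property of equivalence relations can be recognized in this manner, by the definability of a structure of some fixed kind.

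We answer this in the negative: there is no such criterion for compressibility, and none for treeability. Among the properties closed under Borel reducibility, a further nontrivial example beyond smoothness would refute the closure of hyperfiniteness under increasing unions.

We also characterize the structures that force compressibility among those with locally finite algebraic closure, and we show that the sentences which structure every aperiodic relation form a $\Sig^1_2$-complete set.

\medskip
\noindent\textbf{AMS classification codes:} 03E15; 03C15; 03C75; 37A20.
\end{abstract}

\tableofcontents

\section*{Introduction}

We study the extent to which the Borel combinatorics of a class of countable structures can be read off from what is definable in those structures. A \emph{structuring} of a countable Borel equivalence relation by a theory $\sigma$ is a Borel assignment of a model of $\sigma$ to each equivalence class. Many familiar kinds of equivalence relations are \emph{elementary}, in the sense that they consist of the relations structurable by some theory. Thus the smooth relations are those structurable by pointed sets, the hyperfinite ones by suborders of $\Z$, the treeable ones by trees, and the compressible ones by sets with an injective, non-surjective self-map. Say that $\sigma$ \emph{forces} a property if every relation structurable by $\sigma$ has it. One would like to tell, by looking at the models of $\sigma$, which properties it forces.

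For smoothness this can be done. Answering a question of Marks \cite{Marks}, Chen and Kechris \cite[Theorem 1.10]{CK} proved that
\begin{equation}\label{eq:smooth}
\sigma \text{ forces smoothness}\iff \sigma \text{ defines a finite nonempty set.}
\end{equation}
The right-hand side says that one particular theory, that of a set with a finite nonempty subset, is interpretable in $\sigma$. We call a theory which plays this role for a property a \emph{test} for that property. Among the open problems in \cite[Section 9]{CK} is whether every elementary property has a test, along with the more specific problems of describing the theories which force compressibility or hyperfiniteness. In the opposite direction, it is asked there which theories structure every aperiodic relation.

Several things are known. Kechris \cite{K91} showed that scattered linear orders force amenability. Marks, using work of Ackerman, Freer and Patel \cite{AFP}, showed that a structure with trivial definable closure structures every aperiodic relation \cite[Theorem 1.11]{CK}. The most general result is due to Banerjee and Chen \cite[Theorem 1.1]{BC}: every $\sigma$-structurable relation is $\tau$-structurable if and only if $\tau$ is interpretable in the theory obtained from $\sigma$ by adding countably many unary functions whose graphs cover all pairs, and countably many predicates which separate points. The added symbols, however, code a Borel equivalence relation. The force of \eqref{eq:smooth} is that for smoothness they can be eliminated, and the question of Chen and Kechris is whether this is always so.

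We show that it is not. On a homogeneous structure, the definable relations are just the invariant ones, so that passing a test is an analytic condition on the structure. It therefore suffices to find homogeneous structures which force a property for a reason that depends essentially on well-foundedness. The work lies in arranging that, as soon as well-foundedness fails, the structures become flexible enough to be put on arbitrary compressible, or even arbitrary aperiodic, relations.

Section \ref{sec:tests} contains two such constructions, one from ultrametric spaces and one from iterated free products. We deduce that neither compressibility nor treeability has a test. More generally, suppose that a class closed under Borel reducibility has a test, contains a non-smooth relation, and does not contain all relations. Then there is a treeable, measure-hyperfinite relation which is not hyperfinite, and the hyperfinite relations are not closed under increasing unions. We do not decide whether hyperfiniteness has a test; our result is that finding one would settle the union problem of \cite{DJK} in the negative.

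Section \ref{sec:measures} turns to the two remaining questions. For structures with locally finite algebraic closure, which include all $\aleph_0$-categorical ones, the compressibility problem does have a simple answer: such a structure forces compressibility exactly when algebraic dependence between single elements fails to be symmetric. The proof is a measured version of a construction of Evans and Tsankov \cite{ET}. Finally, the theories which structure every aperiodic relation form a $\Sig^1_2$-complete set. Hence no description of them can have lower projective complexity than the definition itself, or than the criterion of Banerjee and Chen.

\section{Tests}\label{sec:tests}

After fixing terminology, we show that a property with a test satisfies an overspill principle for families of homogeneous structures indexed by linear orders. We then construct two such families and apply the principle to them.

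\subsection{Theories, Structurings, and Equivalence Relations}

A \emph{theory} is an $\Lw$-sentence in a countable relational language. A theory $\theta$ is \emph{interpretable} in $\sigma$ if there are $\Lw$-formulas, one for each relation symbol of $\theta$, which in every countable model of $\sigma$ define a model of $\theta$ on the same set.

We abbreviate ``countable Borel equivalence relation'' to CBER. A CBER $E$ on $X$ is \emph{$\sigma$-structurable} if there are Borel relations on $X$, holding only of tuples from a single class, which make each class a model of $\sigma$. For a countable structure $\str A$, we apply the same terms to $\str A$ as to its Scott sentence. By Scott's theorem, a relation on $\str A$ which is invariant under $\Aut(\str A)$ is $\Lw$-definable. It therefore induces a Borel relation on any $\str A$-structured CBER.

\begin{definition}
Let $\cls C$ be a class of CBERs. A theory \emph{forces} $\cls C$ if every CBER structurable by it is in $\cls C$. A \emph{test} for $\cls C$ is a theory $\theta$ such that, for every theory $\sigma$,
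\[\sigma\text{ forces }\cls C\iff\theta\text{ is interpretable in }\sigma.\]
\end{definition}

A CBER is \emph{aperiodic} if its classes are infinite, and \emph{compressible} if some Borel injection maps each class to a proper subset of itself. It is \emph{treeable} if its classes are the components of an acyclic Borel graph, called a \emph{treeing}. It is \emph{measure-hyperfinite} if for every Borel probability measure it is hyperfinite on an invariant conull Borel set. A \emph{complete section} is a Borel set meeting every class; a CBER is Borel bireducible with its restriction to any complete section. We write $I_S$ for the relation $S\times S$ on $S$. The theorems of Lusin--Novikov and Feldman--Moore are used freely, together with the following facts.

\begin{enumerate}[(F1)]
\item $E$ is compressible if and only if $E\cong E\times I_\N$, if and only if $E$ has a smooth aperiodic subrelation \cite[2.5]{DJK}, if and only if $E$ has no invariant probability measure \cite{Nad}. Directly from the definition, $E$ is compressible if its restriction to a complete section is.
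\item An aperiodic CBER has, for each $n\geq1$, a Borel subrelation with all classes of size $n$ \cite[7.4]{KM}. By repeated halving, its space is a disjoint union of infinitely many Borel sets, each meeting each class in an infinite set.
\item Hyperfiniteness and treeability pass downward under Borel reducibility. Hyperfiniteness is preserved by countable disjoint sums and by finite index extensions. Every hyperfinite relation reduces to every non-smooth CBER, and not every CBER is treeable \cite[Sections 1 and 3]{JKL}.
\item An aperiodic hyperfinite relation is isomorphic to $\Delta\times I_\N$, $\Delta\times E_0$ or $E_0\times I_\N$, where $\Delta$ is an equality relation and $E_0$ is eventual equality on $2^\N$ \cite[9.3]{DJK}. In particular, it is induced by a free Borel action of $\bigoplus_\N\Z/2\Z$.
\item Measure-hyperfiniteness is preserved by unions of increasing sequences \cite[6.11]{KM}. The relation induced by a free action of the free group $\Free$ with an invariant probability measure is not measure-hyperfinite \cite[1.7]{JKL}.
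\end{enumerate}

\begin{definition}
Let $\cls H$ be the least class of CBERs which contains the hyperfinite ones and is closed under unions of increasing sequences, under finite index extensions, and downward under Borel reducibility.
\end{definition}

By (F3) and (F5), all members of $\cls H$ are measure-hyperfinite. The \emph{union problem} asks whether the union of an increasing sequence of hyperfinite relations is hyperfinite. By (F3), the answer is positive exactly when $\cls H$ is the class of hyperfinite relations.

\subsection{Homogeneous Structures}

A countable structure is \emph{homogeneous} if any two tuples satisfying the same atomic formulas are related by an automorphism. By a \emph{Borel family} of structures we mean a Borel map $p\mapsto\str A_p$ from a standard Borel space to the space of structures on $\N$ in a fixed countable language. Let $\mathrm{LO}$ be the space of linear orders on $\N$. The set $\mathrm{WO}\subseteq\mathrm{LO}$ of well-orders is $\Pii^1_1$-complete, and so is not analytic \cite[27.12]{K95}.

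\begin{lemma}\label{lem:overspill}
Suppose that $\cls C$ has a test, and let $(\str A_p)$ be a Borel family of homogeneous structures. Then $\{p\mid\str A_p\text{ forces }\cls C\}$ is analytic. In particular, if the family is indexed by $\mathrm{LO}$ and $\str A_L$ forces $\cls C$ for every well-order $L$, then $\str A_L$ forces $\cls C$ for some ill-founded $L$.
\end{lemma}
\begin{proof}
Let $\theta$ be the test. Since definable relations are invariant under automorphisms, each relation definable in $\str A_p$ is a union of atomic types. Conversely, a union of atomic types is defined by a countable disjunction of countable conjunctions. Hence $\str A_p$ forces $\cls C$ if and only if there is a model $\str M$ of $\theta$ on $\N$ such that tuples with the same atomic type in $\str A_p$ satisfy the same relations of $\str M$. This is a Borel condition on the pair $(p,\str M)$. The last statement follows because the set in question cannot equal $\mathrm{WO}$.
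\end{proof}

We write $\str A\sqcup\str B$ for the disjoint union of two structures, taken in disjoint languages and with a predicate for each part. It is homogeneous if $\str A$ and $\str B$ are. A CBER $E$ is $(\str A\sqcup\str B)$-structurable just in case its space splits into two complete sections, on which $E$ is respectively $\str A$-structurable and $\str B$-structurable.

\subsection{Ultrametric Spaces}

Our first family is an analogue of the scattered orders of \cite{K91}.

\begin{definition}
Let $L$ be a countable linear order. An \emph{$L$-space} is a nonempty countable set with a symmetric function $\delta$ from pairs of distinct points to $L$, such that:
\begin{enumerate}[(i)]
\item in every triangle, two sides are equal and the third is strictly smaller;
\item for every point $a$ and every $t\in L$ there is a point $b$ with $\delta(a,b)=t$.
\end{enumerate}
We regard it as a structure with one binary relation $\delta(x,y)=t$ for each $t$. Let $\str W_L$ be the set of finite subsets of $L$, with $\delta(a,b)=\max(a\mathbin{\triangle}b)$.
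\end{definition}

Given three distinct finite sets, the largest element of the union of their symmetric differences lies in exactly two of those differences. So $\str W_L$ is an $L$-space. Enumerating the finite subsets of $\N$, we obtain a Borel family $(\str W_L)_{L\in\mathrm{LO}}$.

\begin{lemma}\label{lem:Wcat}
Every $L$-space is isomorphic to $\str W_L$, and $\str W_L$ is homogeneous.
\end{lemma}
\begin{proof}
By back-and-forth, it suffices to extend a nonempty finite partial isometry $p$ between $L$-spaces to a new point $a$. Choose $b$ in the domain of $p$ so that $t=\delta(a,b)$ is least. If $c$ is another point of the domain, then $\delta(b,c)\neq t$, for otherwise $\delta(a,c)<t$. Hence $\delta(a,c)=\max(t,\delta(b,c))$. Any $a'$ with $\delta(a',p(b))=t$ therefore lies outside the range of $p$, and by (i) it has the required distances to that range.
\end{proof}

To put these spaces on an arbitrary aperiodic relation, we need a hyperfinite subrelation whose classes can be told apart inside each class of the given relation. Write $\ker h=\{(x,y)\mid h(x)=h(y)\}$.

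\begin{lemma}\label{lem:kernel}
Let $E$ be an aperiodic CBER on $X$, and let $K$ be the group of finite subsets of a countable set under symmetric difference. There is a Borel map $h:X\to\N^\N$ such that $E\cap\ker h$ is induced by a free Borel action of $K$.
\end{lemma}
\begin{proof}
If $K$ is finite, take a subrelation with classes of size $|K|$ by (F2), and let $h$ be a complete invariant for it. If $K$ is infinite, it suffices by (F4) to make $E\cap\ker h$ aperiodic and hyperfinite.

Write $E$ as the union of the graphs of Borel involutions $g_0,g_1,\ldots$. We construct a decreasing sequence of aperiodic CBERs $D_n$ and an increasing sequence of CBERs $F_n\subseteq D_n$, with all $F_n$-classes of size $2^n$. Start with $D_0=E$ and with equality for $F_0$.

At step $n$, join two distinct $F_n$-classes if $g_n$ sends a point of one to a point of the other. This is a Borel graph of bounded degree on $X/F_n$, so it has a Borel proper coloring with finitely many colors \cite[4.6]{KST}. Lift the coloring to a map $c_n:X\to\N$. Let $Y_n$ be the union of those $D_n$-classes in which some color occurs a finite, nonzero number of times. Then $D_n$ is smooth on $Y_n$. Let $h_n$ be $0$ on $Y_n$ and $c_n$ elsewhere, and put $D_{n+1}=D_n\cap\ker h_n$. This relation is aperiodic and contains $F_n$. Obtain $F_{n+1}$ by pairing off the $F_n$-classes within each $D_{n+1}$-class, using (F2).

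Let $h=(h_n)_n$ and $F=E\cap\ker h=\bigcap_nD_n$. Then $F$ contains every $F_n$, so it is aperiodic. Each $Y_n$ is $F$-invariant, and $F$ is smooth on it. If $x\notin\bigcup_nY_n$ and $x\mathrel Fy$, choose $n$ with $y=g_n(x)$. Then $c_n(x)=c_n(y)$, whence $x\mathrel{F_n}y$. So $F=\bigcup_nF_n$ outside $\bigcup_nY_n$, and $F$ is hyperfinite.
\end{proof}

The labelling by dense sets in the next proof follows Marks's argument for \cite[Theorem 1.11]{CK}.

\begin{proposition}\label{prop:W}
If $L\in\mathrm{LO}$ is a well-order, then $\str W_L$ forces $\cls H$. If $L$ is ill-founded, then every aperiodic CBER is $\str W_L$-structurable.
\end{proposition}
\begin{proof}
Let $L$ be a well-order and let $E$ be $\str W_L$-structured. Let $E_{\leq t}$ and $E_{<t}$ relate points which are equal or are at distance $\leq t$, respectively $<t$. By (i), these are equivalence relations, and $E_{<t}$ has index at most $2$ in $E_{\leq t}$. Moreover, $E_{<t}$ is equality if $t$ is least, and is otherwise the union of the countable chain $(E_{\leq s})_{s<t}$. By induction every $E_{\leq t}$ is in $\cls H$, and so is their union $E$.

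Now suppose that $t_0>t_1>\cdots$ in $L$. Let $I$ be the set of elements below all the $t_n$, and let $J=L\setminus I$. Then $J$ is partitioned into the nonempty intervals $J_0=\{s\mid s\geq t_0\}$ and $J_n=\{s\mid t_n\leq s<t_{n-1}\}$ for $n\geq 1$. Put
\[Z=\{z\subseteq J\mid z\cap J_n\text{ is finite for all }n\}.\]
As a product of countable discrete spaces, each with at least two points, $Z$ is a perfect Polish space. The function $\delta(z,z')=\max(z\mathbin{\triangle}z')$ is defined for all distinct $z,z'\in Z$, and satisfies (i). For $z\in Z$ and $t\in J$, the set of $z'$ with $\delta(z,z')=t$ is open and nonempty. Every countable dense subset of $Z$ is therefore a $J$-space.

Let $E$ be an aperiodic CBER on $X$, and partition $X$ into sets $X_0,X_1,\ldots$ as in (F2). Choose pairwise disjoint, nowhere dense Cantor sets $C_j\subseteq Z$, one inside each member of a countable basis of nonempty open sets. Let $K$ be the group of finite subsets of $I$. Apply Lemma \ref{lem:kernel} to each $E|X_j$, and compose the resulting map with a Borel injection $\N^\N\to C_j$. Together these give a Borel map $f:X\to Z$ such that each class has dense image and $E\cap\ker f$ is induced by a free Borel action of $K$. For distinct $E$-equivalent points set
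\[\delta(x,y)=\begin{cases}\delta(f(x),f(y))&\text{if }f(x)\neq f(y),\\ \max k&\text{if }y=k\cdot x\text{ with }k\in K.\end{cases}\]
Distances of the second kind lie in $I$, and so are smaller than those of the first kind. It follows that (i) holds. Condition (ii) holds for $t\in J$ by density, and for $t\in I$ by acting with $\{t\}$. By Lemma \ref{lem:Wcat}, this is a $\str W_L$-structuring.
\end{proof}

\subsection{Iterated Free Products}

The second family is obtained from a single structure by deleting some of its orbits. Let $\Phi$ be the free group on generators $s_0,s_1,\ldots$. A \emph{coset of color $i$} is a subset of $\Phi$ of the form $g\langle s_i\rangle$.

\begin{definition}
A \emph{node} is a finite, possibly empty, sequence $c$ of cosets. Its \emph{label} is the sequence of their colors, an element of $\N^{<\N}$. A \emph{point} is a pair $(c,g)$ with $c$ a node and $g\in\Phi$, and its label is that of $c$. The point $(c,g)$ \emph{belongs to} the node $c$, and it is \emph{incident to} the nodes $c^\frown d$ with $g\in d$.

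Let $\Omega$ be the structure consisting of all nodes and points, with these two binary relations and, for each $u$, predicates for the nodes and for the points of label $u$. For a tree $T\subseteq\N^{<\N}$, let $\str V_T$ consist of all points together with the nodes whose labels are not in $T$. Its relations are the restrictions of the orbits of $\Aut(\Omega)$ on tuples.
\end{definition}

The group $\Aut(\Omega)$ acts on $\str V_T$ by automorphisms, so $\str V_T$ is homogeneous. The language does not depend on $T$. Enumerating each $\str V_T$ in the order given by a fixed enumeration of $\Omega$, we obtain a Borel family.

\begin{lemma}\label{lem:Vwf}
If $T$ is well-founded, then every $\str V_T$-structurable CBER is treeable and compressible.
\end{lemma}
\begin{proof}
Let $E$ be $\str V_T$-structured, and let $X_u$ be the complete section of points with label $u$. On $X_u$, let $Q_u$ be the relation of belonging to the same node, and $Q_{u,i}$ that of being incident to the same node of label $u^\frown i$. These relations are invariant under $\Aut(\Omega)$, so they induce CBERs on $X_u$ whether or not the nodes in question are present in $\str V_T$. We make three observations.

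First, each $Q_u$-class is a copy of $\Phi$, in which the $Q_{u,i}$-classes are the cosets of color $i$. Hence, given a treeing of each $Q_{u,i}$, their union is a treeing of $Q_u$. Indeed, the union connects each $Q_u$-class, since the $s_i$ generate $\Phi$. A simple cycle in it would use more than one color, and its maximal segments of constant color would then spell a nontrivial reduced word equal to $1$ in $\Phi$.

Second, $Q_{u,i}$ is Borel reducible to $Q_{u^\frown i}$. Each $x\in X_u$ is incident to exactly one node of label $u^\frown i$, and the Lusin--Novikov theorem lets us choose in a Borel way a point belonging to that node. Any such choice is a reduction.

Third, if $u\notin T$ then $Q_u$ is smooth, since the node to which a point belongs is then an element of its $E$-class and provides a complete invariant.

By (F3) and induction on $T$, every $Q_u$ is treeable. For the empty label we have $Q_\emptyset=E|X_\emptyset$, so $E$ is treeable. Finally, for any $u\notin T$ the relation $Q_u$ is a smooth aperiodic subrelation of $E|X_u$, so $E$ is compressible by (F1).
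\end{proof}

\begin{lemma}\label{lem:Vsym}
If $T$ is ill-founded, then $\str V_T$ is isomorphic to a structure on $\Z\times\N$ which is invariant under the action of $\Sym(\Z)$ on the first coordinate.
\end{lemma}
\begin{proof}
Fix $i$ for the moment. Each element of $\Phi$ is uniquely of the form $s_i^kw$, where $k\in\Z$ and the reduced word $w$ does not begin with $s_i^{\pm1}$. Call $k$ its \emph{$i$-exponent}. The $i$-exponent is constant on every coset, of any color, other than $\langle s_i\rangle$. For $\pi\in\Sym(\Z)$, define a permutation of $\Phi$ by
\[\pi_i(s_i^kw)=s_i^{\pi(k)}w.\]
It maps $\langle s_i\rangle$ onto itself, and on each other coset it is a left translation. So it permutes the cosets of each color.

Now let $b$ be a branch of $T$, and put $e_m=\langle s_{b(m)}\rangle$. Call the nodes $(e_0,\ldots,e_{n-1})$, for $n\geq0$, \emph{spinal}. None of them is in $\str V_T$. View a point $(c,g)$ as the sequence $c$ followed by the entry $g$. Every $a\in\Omega$ other than a spinal node then has a first position $m$ at which its entry differs from $e_m$. Let $k(a)$ be the $b(m)$-exponent of that entry, and obtain $\pi\cdot a$ by applying $\pi_{b(m)}$ to that entry. Let $\pi$ fix the spinal nodes.

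This is an action of $\Sym(\Z)$ on $\Omega$ which preserves labels. To see that it preserves belonging and incidence, consider a node $c$. If $c$ is not spinal, then $\pi$ makes the same change to $c$, to the points $(c,g)$, and to the nodes $c^\frown d$. If $c$ is spinal of length $m$, then $\pi$ fixes $c$, and sends $(c,g)$ to $(c,\pi_{b(m)}(g))$ and $c^\frown d$ to $c^\frown\pi_{b(m)}(d)$. So the action is by automorphisms of $\Omega$, and restricts to one by automorphisms of $\str V_T$.

For $a\in\str V_T$ we have $k(\pi\cdot a)=\pi(k(a))$, and $\pi\cdot a$ depends only on $a$ and $\pi(k(a))$. If $a_0,a_1,\ldots$ enumerates the elements with $k(a)=0$, then $(\pi(0),n)\mapsto\pi\cdot a_n$ is therefore an equivariant bijection from $\Z\times\N$ to $\str V_T$.
\end{proof}

\begin{proposition}\label{prop:V}
If $T$ is ill-founded, then every compressible CBER is $\str V_T$-structurable.
\end{proposition}
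\begin{proof}
Identify $\str V_T$ with the structure of Lemma \ref{lem:Vsym}, and let $E$ be compressible. Declare that a tuple $((x_1,n_1),\ldots,(x_r,n_r))$ from one class of $E\times I_\N$ satisfies a relation if $((k_1,n_1),\ldots,(k_r,n_r))$ does, for some integers with $k_i=k_j\Leftrightarrow x_i=x_j$. By invariance, the choice of integers is immaterial. These relations are Borel, and any bijection of an $E$-class $C$ with $\Z$ gives an isomorphism of $C\times\N$ with $\str V_T$. It remains to recall that $E\cong E\times I_\N$.
\end{proof}

\subsection{The Non-Definability Theorem}

For $L\in\mathrm{LO}$, let $T(L)$ be the tree of finite strictly $L$-decreasing sequences, which is well-founded exactly when $L$ is. Let $\str F$ be the set $\Free$ equipped with the graphs of all left translations. It is homogeneous, as the right translations show, and a CBER is $\str F$-structurable exactly when it is induced by a free Borel action of $\Free$.

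\begin{theorem}\label{thm:main}
Let $\cls C$ be a class of CBERs which has a test.
\begin{enumerate}[(1)]
\item If $\cls C$ contains every compressible treeable member of $\cls H$, then it contains every compressible CBER.
\item If $\cls C$ contains every compressible CBER, then it contains an aperiodic CBER with an invariant probability measure.
\end{enumerate}
In particular, neither compressibility nor treeability has a test.
\end{theorem}
\begin{proof}
(1) Let $\str A_L=\str W_L\sqcup\str V_{T(L)}$. Suppose that $L$ is a well-order and $E$ is $\str A_L$-structured. The restriction of $E$ to the first part is in $\cls H$ by Proposition \ref{prop:W}. Its restriction to the second part is treeable and compressible by Lemma \ref{lem:Vwf}. Both parts are complete sections, so $E$ has all three properties. Thus $\str A_L$ forces $\cls C$.

By Lemma \ref{lem:overspill}, $\str A_L$ also forces $\cls C$ for some ill-founded $L$. A compressible $E$ is isomorphic to $E\times I_\N$, so it splits into two complete sections on each of which it is compressible. By Propositions \ref{prop:W} and \ref{prop:V} it is $\str A_L$-structurable, and hence it is in $\cls C$.

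(2) Let $\str B_L=\str W_L\sqcup\str F$. Suppose that $L$ is a well-order and $E$ is $\str B_L$-structured, with second part $Y$. Then $E\in\cls H$, so $E|Y$ is measure-hyperfinite. An invariant probability measure for $E$ would give positive measure to the complete section $Y$, contradicting (F5). So $E$ is compressible, and $\str B_L$ forces $\cls C$.

Again $\str B_L$ must force $\cls C$ for some ill-founded $L$. If $E$ is induced by a free action of $\Free$ preserving a probability measure, then $E\times I_2$ is $\str B_L$-structurable by Proposition \ref{prop:W}. It is the required member of $\cls C$.

The class of compressible relations violates (2). The class of treeable relations violates (1), because $E\times I_\N$ is compressible and not treeable whenever $E$ is not treeable.
\end{proof}

Both classes are elementary, so this answers the question of Chen and Kechris. For classes closed under reducibility we can say more.

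\begin{corollary}\label{cor:red}
Let $\cls C$ be closed downward under Borel reducibility. Suppose that $\cls C$ contains a non-smooth relation but does not contain every CBER.
\begin{enumerate}[(1)]
\item If $\cls C$ contains all treeable relations, then it has no test.
\item If $\cls C$ has a test, then some treeable member of $\cls H$ is not hyperfinite. In particular, the union problem then has a negative answer.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $E$ reduces to $E\times I_\N$, the class $\cls C$ omits a compressible relation. If it has a test, then by Theorem \ref{thm:main} it omits a treeable member of $\cls H$. This proves (1). It also proves (2), since $\cls C$ contains every hyperfinite relation by (F3).
\end{proof}

\begin{remark}\label{rem:complexity}
The arguments above show that each of the conditions
\[\str W_L\sqcup\str F\text{ forces compressibility},\qquad \str V_{T(L)}\text{ forces treeability}\]
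is equivalent to $L\in\mathrm{WO}$. So for these two properties there is no analytic criterion of any form, even on homogeneous structures. Likewise, $\str W_L$ structures every aperiodic CBER if and only if $L\notin\mathrm{WO}$, so that this property of a homogeneous structure has no coanalytic criterion.
\end{remark}

\section{Invariant Measures and Universal Theories}\label{sec:measures}

We first describe a class of structures on which the compressibility problem has a simple solution. We then use invariant measures to determine the complexity of the theories which structure all aperiodic relations.

\subsection{Locally Finite Algebraic Closure}

Let $\str A$ be a countably infinite structure, with underlying set $A$ and automorphism group $G$. For finite $S\subseteq A$, let $\acl(S)$ be the union of the finite orbits of the pointwise stabilizer $G_S$. Throughout this subsection we assume that $\acl(S)$ is finite for all finite $S$. Then $G_{\acl(S)}$ has finite index in $G_S$, so $\acl(\acl(S))=\acl(S)$. A \emph{partial automorphism} will mean the restriction of an element of $G$ to a finite algebraically closed set.

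Call $\str A$ \emph{symmetric} if $a\in\acl(b)$ always implies $b\in\acl(a)$. In that case the sets $\acl(a)$ partition $A$ into finite \emph{blocks}, which are permuted by $G$, and every finite algebraically closed set is a union of blocks.

The next lemma adapts the back-and-forth construction of \cite[Section 3]{ET}. Like that construction, it rests on Neumann's lemma \cite[Lemma 2.1]{ET}: if all orbits of a permutation group are infinite, then any finite set can be moved off any other.

\begin{lemma}\label{lem:tops}
Let $\str A$ be symmetric. The blocks can be listed in order type $\omega$, and automorphisms $g_{w,k}$ chosen for all blocks $w$ and all $k\in\N$, so that the following hold.
\begin{enumerate}[(i)]
\item $g_{w,k}(w)=o(w)$, where $o(w)$ is the first listed block in the $G$-orbit of $w$.
\item Regard each triple $(w,k,v)$, with $v\neq w$ a block, as an edge from $v$ to $g_{w,k}(v)$. Then one end of this edge, called its \emph{top}, is listed strictly later than both $w$ and the other end. Distinct triples have distinct tops.
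\end{enumerate}
\end{lemma}
\begin{proof}
At each stage we have a finite list of blocks, and partial automorphisms approximating finitely many of the $g_{w,k}$, whose domains and ranges consist of listed blocks. There are countably many tasks, of three kinds, and we arrange that each is eventually carried out.

The first kind is to add a given block to the list. The second is to begin $g_{w,k}$, for a listed $w$, with a partial automorphism from $w$ onto $o(w)$. Neither creates an edge as in (ii).

The third is to add a given block to the domain or range of an approximation $p:D\to D'$ to $g_{w,k}$. For the domain, let $C$ be the algebraic closure of $D$ together with the block, and list all blocks of $C$ not yet listed. Choose $g\in G$ extending $p$. The group $G_{D'}$ has only infinite orbits outside $D'$. By Neumann's lemma, some $h\in G_{D'}$ moves $g(C)\setminus D'$ off all the listed blocks. Replace $p$ by the restriction of $hg$ to $C$, and append the blocks of $hg(C)\setminus D'$ to the list. These blocks are the tops of the new edges, one for each. For the range, do the same with $p^{-1}$.

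In the limit each $g_{w,k}$ is a bijection which is an increasing union of partial automorphisms, and so is an automorphism.
\end{proof}

\begin{proposition}\label{prop:pmp}
If $\str A$ is symmetric, then some $\str A$-structurable CBER has an invariant probability measure.
\end{proposition}
\begin{proof}
Let $B$ be the set of blocks. Let $\Gamma$ be the free group on symbols $\gamma_{w,k}$, acting on $A$ and $B$ through the automorphisms of Lemma \ref{lem:tops}. Let $(X,\mu)$ be the free part of the Bernoulli shift $[0,1]^\Gamma$. For each $G$-orbit $O$ of blocks, let $d_O$ be the size of its blocks, and choose $\varepsilon_O\in(0,1)$ so that $\sum_Od_O\varepsilon_O<\infty$. For $w\in O$ put
\[X_w=\{x\in X\mid x(1)<\varepsilon_O\}.\]
For fixed $w$, the events $\gamma_{w,k}x\in X_w$ are independent and have the same positive probability. Discarding an invariant null set, we may assume that for all $x$ and $w$ one of them occurs.

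Consider the graph on $X\times B$ with an edge from $(x,v)$ to $(\gamma x,\gamma v)$ for each generator $\gamma=\gamma_{w,k}$. Call this edge \emph{principal} if $v=w$. Otherwise it lies over the edge $(w,k,v)$ of Lemma \ref{lem:tops}. The \emph{owner} of a principal edge is its source, and the owner of any other edge is its end over the top. Each vertex owns at most one non-principal edge.

We declare certain pairs $(x,\gamma_{w,k})$ to be \emph{active}, by recursion on the position of $w$ in the list. When $(x,\gamma)$ is active, so are all the edges from $(x,v)$ to $(\gamma x,\gamma v)$, for $v\in B$. Say that $(x,w)$ is \emph{attached} if it owns an active non-principal edge. By Lemma \ref{lem:tops}(ii), such an edge comes from a generator $\gamma_{w',k'}$ with $w'$ earlier than $w$, so this has already been decided. Say that $(x,w)$ is a \emph{root} if it is not attached, $w=o(w)$, and $x\in X_w$. If $(x,w)$ is neither attached nor a root, activate $(x,\gamma_{w,k})$ for the least $k$ with $\gamma_{w,k}x\in X_w$. No other pairs are activated. All the sets so defined are Borel.

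A root owns no active edge, and every other vertex owns exactly one. Start at any vertex, and repeatedly cross the active edge that the current vertex owns. A non-principal step leads to a strictly earlier block. A principal step from $(x,w)$ leads to a vertex $(x',o(w))$ with $x'\in X_w=X_{o(w)}$, which is attached or is a root, and whose block is no later than $w$. So the process ends at a root. Since every edge has an owner, the two ends of an active edge lead to the same root. Hence each component of the graph of active edges contains exactly one root.

Let $R$ be the CBER on $X$ generated by the pairs $(x,\gamma x)$ with $(x,\gamma)$ active. As $\Gamma$ acts freely on $X$, the component of $(x,v)$ is
\begin{equation}\label{eq:component}
\{(\gamma x,\gamma v)\mid\gamma\in\Gamma,\ \gamma x\mathrel Rx\}.
\end{equation}
Let $Y\subseteq X\times A$ be the set of $(x,a)$ such that $(x,\acl(a))$ is a root, and let $E$ be the restriction of $R\times I_A$ to $Y$. For $x\in X$, define
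\[\varphi_x:Y\cap([x]_R\times A)\to A,\qquad\varphi_x(\gamma x,a)=\gamma^{-1}a.\]
Each set \eqref{eq:component} contains exactly one root, so $\varphi_x$ is a bijection. If $\gamma x\mathrel Rx$ then $\varphi_{\gamma x}=\gamma\circ\varphi_x$. Pulling back $\str A$ along these maps therefore gives a well-defined Borel $\str A$-structuring of $E$.

Since $R$ preserves $\mu$, the product of $\mu$ with counting measure on $A$ is invariant for $R\times I_A$. Its restriction to $Y$ is thus $E$-invariant. This restriction is nonzero because $Y$ is a complete section, and its total mass is at most $\sum_Od_O\varepsilon_O$.
\end{proof}

\begin{theorem}\label{thm:lf}
A countably infinite structure with locally finite algebraic closure forces compressibility if and only if it has elements $a,b$ with $a\in\acl(b)$ and $b\notin\acl(a)$.
\end{theorem}
\begin{proof}
One direction is Proposition \ref{prop:pmp}. For the other, let $a,b$ be as stated and let $E$ be $\str A$-structured. The orbit of $(b,a)$ induces a Borel directed graph contained in $E$. Its out-degrees are at most $|\acl(b)|$, while its in-degrees are infinite on a complete section. With respect to an invariant probability measure, the two degrees would have the same integral, which is impossible. So $E$ is compressible by (F1).
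\end{proof}

\begin{corollary}
If an infinite $\aleph_0$-categorical structure has a transitive automorphism group, then it structures a CBER with an invariant probability measure.
\end{corollary}
\begin{proof}
Algebraic closure is locally finite by the Ryll-Nardzewski theorem. If $a\in\acl(b)$ then $\acl(a)\subseteq\acl(b)$, and by transitivity these finite sets have the same size.
\end{proof}

\subsection{Theories Which Structure Every Aperiodic Relation}

Call a theory \emph{universal} if every aperiodic CBER is structurable by it. By \cite[Theorem 1.1]{CK} there is an aperiodic CBER $E_\infty$, on a space $X_\infty$, such that every aperiodic CBER is isomorphic to its restriction to an invariant Borel set. A theory is thus universal as soon as it structures $E_\infty$.

A homomorphism of CBERs is \emph{class-bijective} if it maps each class bijectively onto a class. Treeings, and actions of countable groups, lift along such maps. We shall encode a Borel uniformization problem, as Adams and Kechris \cite{AK} did for Borel reducibility. For this we need a real parameter which survives class-bijective maps.

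The \emph{cost} of a Borel graph with an invariant probability measure is half the integral of its degree. We use Gaboriau's theorem that all treeings of a probability measure preserving CBER have the same cost \cite{Gab}. Let $(Y,\nu)$ be the free part of the Bernoulli shift $[0,1]^{\Free}$, with $\Free=\langle a,b\rangle$. For $r\in[0,1]$, let $F_r$ be generated by $a$ and by the restriction of $b$ to $\{y\mid y(1)<r\}$. Then $F_r$ is aperiodic and ergodic, since $a$ acts freely and ergodically, and it has a treeing of cost $1+r$.

\begin{lemma}\label{lem:beta}
There is an $E_\infty$-invariant Borel map $\beta:X_\infty\to[0,1]$ such that, for every $r$ and every Borel class-bijective homomorphism $g$ from $F_r$ to $E_\infty$, we have $\beta\circ g=r$ almost everywhere.
\end{lemma}
\begin{proof}
Let $P$ be the set of pairs $(g_*\nu,r)$, where $g:Y\to X_\infty$ is Borel and is a class-bijective homomorphism from $F_r$ to $E_\infty$ on an $F_r$-invariant conull set. Modulo null sets, the maps $g$ range over the standard Borel space $L^0(\nu,X_\infty)$. The condition on $(g,r)$ is Borel, being an almost everywhere condition on $r$, $y$ and the values $(g(\gamma y))_{\gamma\in\Free}$. The map $g\mapsto g_*\nu$ is Borel as well. So $P$ is analytic.

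Fix a countable group $\Lambda$ with a Borel action inducing $E_\infty$. Along any such $g$, this action lifts to one inducing $F_r$ almost everywhere. Hence $g_*\nu$ is invariant and ergodic.

We claim that $P$ is the graph of a function. Suppose that $g$ and $g'$ witness $(\mu,r)\in P$ and $(\mu,r')\in P$. Equip $\{(y,y')\mid g(y)=g'(y')\}$ with the relatively independent joining over $\mu$, which is preserved by the diagonal action of $\Lambda$. The two projections preserve measure, and are class-bijective from the orbit relation of this action to $F_r$ and $F_{r'}$. Lifting the two treeings, we obtain treeings of one relation with costs $1+r$ and $1+r'$. So $r=r'$.

By Lusin's separation theorem, a function with analytic graph is Borel relative to its domain. So $P$ extends to a Borel function $\rho$ from all probability measures on $X_\infty$ to $[0,1]$ \cite[12.2]{K95}. By the ergodic decomposition theorem \cite[3.3]{KM}, there is an invariant Borel map $e$ from $X_\infty$ to probability measures such that $e(x)=\mu$ for $\mu$-almost every $x$, whenever $\mu$ is invariant and ergodic. Put $\beta=\rho\circ e$.
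\end{proof}

The uniformization problem is supplied by the standard device of jump hierarchies. We identify a real with a subset of $\N$ coding its Dedekind cut. For $L\in\mathrm{LO}$, an \emph{$r$-hierarchy along $L$} is a sequence $H=(H_t)_{t\in\N}$ of subsets of $\N$ such that $r\leq_TH_t$ for all $t$, and $H_s'\leq_TH_t$ whenever $s<_Lt$. This is a Borel condition on $(r,L,H)$.

\begin{lemma}\label{lem:hierarchy}
If $L$ is a well-order, there is a Borel map assigning to each $r\in[0,1]$ an $r$-hierarchy along $L$. Conversely, if $r\mapsto(L^r,H^r)$ is Borel and each $H^r$ is an $r$-hierarchy along $L^r$, then some $L^r$ is a well-order.
\end{lemma}
\begin{proof}
For the first statement, define $H_t=(r\oplus\bigoplus_{s<_Lt}H_s)'$ by recursion along $L$.

For the second we use the theorem of Enderton and Putnam \cite{EP}, relativized to $r$: if $r\leq_TA_n$ and $A_{n+1}'\leq_TA_n$ for all $n$, then every set hyperarithmetic in $r$ is computable from $A_0$. Choose $r$ which computes a Borel code for the given map, so that $H^r$ is hyperarithmetic in $r$. If $t_0,t_1,\ldots$ were strictly decreasing in $L^r$, then $H^r_{t_0}$ would compute its own jump.
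\end{proof}

A family $(\sigma_p)_{p\in2^\N}$ of theories in a fixed language is \emph{Borel} if the set of pairs $(p,\str M)$, with $\str M$ a model of $\sigma_p$ on $\N$, is Borel.

\begin{theorem}\label{thm:universal}
For every Borel family of theories, the set $\{p\mid\sigma_p\text{ is universal}\}$ is $\Sig^1_2$. For some Borel family it is $\Sig^1_2$-complete.
\end{theorem}
\begin{proof}
The theory $\sigma_p$ is universal if and only if there is a sequence of Borel codes for relations forming a $\sigma_p$-structuring of $E_\infty$. This is a $\Pii^1_1$ condition on $p$ and the codes, which gives the upper bound.

Let $S\subseteq2^\N$ be $\Sig^1_2$-complete. Since $\mathrm{WO}$ is $\Pii^1_1$-complete, there is a Borel map $(p,q)\mapsto L_{p,q}$ from $2^\N\times2^\N$ to $\mathrm{LO}$ such that $p\in S$ exactly when $L_{p,q}$ is a well-order for some $q$. Put
\[Z_p=\{(x,q,H)\mid x\in X_\infty,\ H\text{ is a }\beta(x)\text{-hierarchy along }L_{p,q}\},\]
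and let $R_p$ be the CBER on $Z_p$ given by $E_\infty$ in the first coordinate and equality in the others. With countably many unary predicates, we can label each element of a structure by a point of $X_\infty\times2^\N\times(2^\N)^\N$. Let $\sigma_p$ say that this labelling is a bijection onto an $R_p$-class. The condition is isomorphism invariant, and Borel jointly in $p$ and the structure. By the Lopez-Escobar theorem \cite[16.8]{K95}, it gives a Borel family of theories. A $\sigma_p$-structuring of a CBER is the same thing as a Borel class-bijective homomorphism to $R_p$; indeed, $\sigma_p$ is the Scott sentence of $R_p$ in the sense of \cite{CK}. We show that $\sigma_p$ is universal exactly when $p\in S$.

Suppose that $L_{p,q}$ is a well-order, and let $r\mapsto H^r$ be given by Lemma \ref{lem:hierarchy}. Then $x\mapsto(x,q,H^{\beta(x)})$ is a Borel class-bijective homomorphism from $E_\infty$ to $R_p$. So $\sigma_p$ is universal.

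Conversely, suppose that $\sigma_p$ is universal. The disjoint sum of the $F_r$ is an aperiodic CBER on $[0,1]\times Y$, so it has a Borel class-bijective homomorphism
\[(r,y)\mapsto\bigl(g(r,y),\,q(r,y),\,H(r,y)\bigr)\]
to $R_p$. For each $r$, the map $g(r,\cdot)$ is class-bijective from $F_r$ to $E_\infty$. By Lemma \ref{lem:beta}, $\beta(g(r,y))=r$ for almost every $y$. The other two coordinates are $F_r$-invariant, so by ergodicity they have almost sure values $q^r$ and $H^r$. These values are Borel in $r$, since each of their binary digits is an integral over $Y$ of a Borel function of $(r,y)$. Thus $H^r$ is an $r$-hierarchy along $L_{p,q^r}$ for every $r$. By Lemma \ref{lem:hierarchy}, one of these orders is a well-order, and $p\in S$.
\end{proof}

\subsection{Future work}

The results above leave three questions open.
\begin{enumerate}
\item Does hyperfiniteness have a test? Corollary \ref{cor:red} says that it does not if the union problem has a positive answer, or if every treeable measure-hyperfinite relation is hyperfinite. We do not know what happens otherwise.
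\item Does Theorem \ref{thm:universal} hold for Scott sentences? For single structures, Remark \ref{rem:complexity} gives only $\Sig^1_1$-hardness, so an analytic extension of Marks's criterion remains possible.
\item Which first-order theories force compressibility? Theorem \ref{thm:lf} covers the $\aleph_0$-categorical ones. When the algebraic closure of a single element is infinite, the blocks carry an equivalence relation of their own which need not be treeable, and the construction of Proposition \ref{prop:pmp} no longer applies.
\end{enumerate}

\end{document}
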